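\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{unittheorem}{Unit theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}

\title[Diophantine triples in Pisot recurrences: a short proof]{A short proof of the finiteness of Diophantine triples in recurrences of Pisot type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Diophantine triple with values in a sequence $(F_n)_{n\ge 0}$ consists of positive integers $a<b<c$ with $ab+1=F_x$, $ac+1=F_y$ and $bc+1=F_z$. Fuchs, Hutle and Luca showed that a linear recurrence of Pisot type has only finitely many such triples if its order is large enough or its leading coefficient satisfies a nonsquare condition. We give a short proof which needs neither assumption. An elementary estimate shows that $a^2=F_{x+y-z}$ for every large triple, and one application of the classical theorem on unit equations then leads to a contradiction.
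\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Sets of numbers in which any two elements have a product one less than a square have been studied since Diophantus (see \cite{Du}). In the positive integers there are infinitely many such sets with four elements and, by a theorem of He, Togb\'e and Ziegler \cite{HTZ}, none with five.

If the squares are replaced by the terms of an exponentially growing linear recurrence, then even triples become rare. Fuchs, Luca and Szalay \cite{FLS} proved finiteness for a wide class of binary recurrences, apart from exceptions such as $2^n+1$. The Fibonacci and Lucas sequences were settled in \cite{LS1} and \cite{LS2}. Beyond order two, finiteness was obtained for the Tribonacci numbers in \cite{FHILS} and for the $k$-generalized Fibonacci numbers in \cite{FHLS}.

Fuchs, Hutle and Luca \cite{FHL} extended the last two results to the following setting. An integer linear recurrence $(F_n)_{n\ge0}$ of order $k$ is of \emph{Pisot type} if its characteristic polynomial is the minimal polynomial of a real algebraic integer $\alpha=\alpha_1$ with $|\alpha|>1$ whose other conjugates $\alpha_2,\dots,\alpha_k$ lie in the open unit disk. Its Binet formula reads
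\begin{equation}\label{eq:binet}
F_n=f_1\alpha_1^n+\cdots+f_k\alpha_k^n,
\end{equation}
with coefficients in $K=\Q(\alpha_1,\dots,\alpha_k)$. The main result of \cite{FHL} says that only finitely many triples of integers $1\le a<b<c$ satisfy
\begin{equation}\label{eq:triple}
ab+1=F_x,\qquad ac+1=F_y,\qquad bc+1=F_z
\end{equation}
for some $x,y,z\ge0$, under any one of these hypotheses:\footnote{Statements and numbering refer to the arXiv version of November 2017. The journal version, quoted here from memory, lowers the bounds $5$ and $6$ to $2$ and $4$. Theorem \ref{th:finite} contains that form as well.}
\begin{itemize}
\item $f_1$ and $f_1\alpha$ are both nonsquares in $K$;
\item $\alpha$ is a non-unit and $k\ge5$;
\item $k\ge6$.
\end{itemize}
The proof begins with a bound for $\gcd(F_y-1,F_z-1)$ and a binomial expansion of $c$. The Subspace theorem makes this expansion finite, and two applications of the theorem on unit equations put $(x,y,z)$ on a line. The resulting functional identity is excluded with the help of Mignotte's theorem on conjugates of Pisot numbers and B\'ezout's theorem. Fuchs and Heintze later adapted the expansion to polynomials \cite{FH2}, and treated a related $S$-unit problem by means of the gcd estimates of Corvaja and Zannier \cite{FH1}.

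We give a much shorter argument, which also shows that the three hypotheses are unnecessary. For example, it applies to the sequence with $F_{n+3}=F_{n+1}+F_n$ and $(F_0,F_1,F_2)=(6,-9,2)$, which is left open in \cite{FHL}.

The proof has two steps. In the first we look at $a^2$ rather than $c$. This integer is so close to $F_{x+y-z}$ that the two must be equal. In the second step the identity $a^2\cdot bc=ab\cdot ac$ becomes a unit equation, which has only finitely many relevant solutions. The elimination imitates the familiar use of $ab\cdot cd=ac\cdot bd$ for quadruples (see e.g. \cite{ST,LZ,GL}). The first step, which appears to be new, makes it available for triples.

The theorem on unit equations is the only non-elementary tool, and it is used once. Since it rests on the Subspace theorem, the finiteness result is ineffective, as it is in \cite{FHL}.

\section{The results}
\label{sec:results}

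The first statement describes what an infinite family of triples would have to look like.

\begin{theorem}\label{th:square}
Let $(F_n)_{n\ge0}$ be an integer linear recurrence of Pisot type of order $k\ge2$. Suppose that we are given an infinite sequence of solutions of \eqref{eq:triple} with pairwise distinct triples $1\le a<b<c$, and put $m=x+y-z$. Then $m\to\infty$ and $z-y\to\infty$ along this sequence, and all but finitely many of its members satisfy $m<x<y<z$ and
\[
a^2=F_m.
\]
\end{theorem}

The elementary proof occupies Sections \ref{sec:lemmas} and \ref{sec:square}. From it we deduce that no such family exists.

\begin{theorem}\label{th:finite}
Let $(F_n)_{n\ge0}$ be an integer linear recurrence of Pisot type of order $k\ge2$. Then only finitely many triples of integers $1\le a<b<c$ have $ab+1$, $ac+1$ and $bc+1$ all in $\{F_n: n\ge0\}$.
\end{theorem}

This is proved in Sections \ref{sec:unit} and \ref{sec:quadratic}. It contains Theorems 2 and 3 of \cite{FHL}. It also implies Theorem 1 there, whose hypothesis is that infinitely many triples exist.

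\section{Two useful lemmas}
\label{sec:lemmas}

The following observation will be used three times.

\begin{lemma}\label{le:discrete}
For fixed $\gamma\in\C$, the set $\{\pm\gamma\alpha^n: n\in\Z\}$ has no non-zero accumulation point in $\C$.
\end{lemma}

\begin{proof}
Since $|\alpha|>1$, every annulus $0<r\le|t|\le R$ contains only finitely many of its elements.
\end{proof}

From now on we fix a sequence of solutions as in Theorem \ref{th:square}. Limits and the symbols $o$, $O$ and $\sim$ refer to this sequence, and we discard finitely many of its members whenever convenient. Write
\[
F_n=f_1\alpha^n+\zeta_n,\qquad u=f_1\alpha^x,\quad v=f_1\alpha^y,\quad w=f_1\alpha^z.
\]
By the Pisot property, $\zeta_n\to0$ as $n\to\infty$. In particular $f_1=\lim_{n\to\infty}F_n/\alpha^n$ is real. The triples are distinct, so $c\to\infty$. Hence $y,z\to\infty$ and
\begin{equation}\label{eq:vw}
v=ac+1+o(1),\qquad w=bc+1+o(1).
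\end{equation}

The next lemma corresponds to Lemma 1 of \cite{FHL}, and its proof starts from the same relation $bF_y-aF_z=b-a$.

\begin{lemma}\label{le:b}
We have $b\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $a$ and $b$ are constant on a subsequence. On it, by \eqref{eq:vw}, the number
\[
\alpha^{y-z}-\frac ab=\frac{bv-aw}{bw}=\frac{b-a+o(1)}{bw}
\]
is non-zero and tends to $0$. This contradicts Lemma \ref{le:discrete}.
\end{proof}

\section{The square of the smallest element}
\label{sec:square}

\begin{proof}[Proof of Theorem \ref{th:square}]
By Lemma \ref{le:b} we have $x\to\infty$, so that
\begin{equation}\label{eq:u}
u=ab+1+o(1).
\end{equation}
Thus $0<u<v<w$. It follows that $x<y<z$, that $m=x-(z-y)<x$, and that
\begin{equation}\label{eq:ratio}
\frac ab\sim\frac vw=|\alpha|^{y-z}\le\frac1{|\alpha|}.
\end{equation}
Consider the difference
\[
\delta=f_1\alpha^m-a^2=\frac{uv-a^2w}{w}.
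\]
When we insert \eqref{eq:vw} and \eqref{eq:u}, the terms $a^2bc$ cancel and the numerator becomes $ab+ac-a^2+o(ac)$. Since $ab+ac-a^2>ac$, we get
\[
\delta\sim\rho:=\frac{ab+ac-a^2}{bc}=1-\Bigl(1-\frac ab\Bigr)\Bigl(1-\frac ac\Bigr).
\]
The inequalities $a<b<c$ give
\begin{equation}\label{eq:rho}
\frac ab<\rho<1-\Bigl(1-\frac ab\Bigr)^2<\frac{2a}{b}.
\end{equation}
Together with \eqref{eq:ratio}, this shows that
\begin{equation}\label{eq:delta}
\delta>0\qquad\text{and}\qquad\limsup\delta\le1-\bigl(1-|\alpha|^{-1}\bigr)^2<1.
\end{equation}

Suppose that $a$ is constant on a subsequence. There $\delta\to0$ by \eqref{eq:rho} and Lemma \ref{le:b}, while $\delta\ne0$. So the numbers $f_1\alpha^m$ accumulate at $a^2$, contrary to Lemma \ref{le:discrete}. Therefore $a\to\infty$, and $f_1\alpha^m>a^2$ gives $m\to\infty$.

Now $F_m-a^2=\delta+\zeta_m=\delta+o(1)$ is an integer, and by \eqref{eq:delta} it eventually lies strictly between $-1$ and $1$. Hence $F_m=a^2$. Finally, $\delta=-\zeta_m\to0$, so $a/b\to0$ by \eqref{eq:rho}, and $z-y\to\infty$ by \eqref{eq:ratio}.
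\end{proof}

\section{Applying the unit theorem}
\label{sec:unit}

We use the following theorem of Evertse \cite{Ev} and of van der Poorten and Schlickewei \cite{PS}. It is also contained in Theorem 1.1 of \cite{ESS}.

\begin{unittheorem}
Let $\Gamma$ be a finitely generated subgroup of $\C^*$ and let $e_1,\dots,e_N\in\C^*$. Then the equation $e_1M_1+\cdots+e_NM_N=1$ has only finitely many solutions $(M_1,\dots,M_N)\in\Gamma^N$ for which no non-empty subsum of the left-hand side vanishes.
\end{unittheorem}

Assume that Theorem \ref{th:finite} is false, so that Theorem \ref{th:square} applies. The identity $a^2\cdot bc=ab\cdot ac$ then reads $F_m(F_z-1)=(F_x-1)(F_y-1)$, that is,
\begin{equation}\label{eq:unit}
F_mF_z-F_xF_y+F_x+F_y-F_m=1.
\end{equation}
By \eqref{eq:binet}, the left-hand side is a linear combination, with fixed coefficients, of monomials
\[
\alpha_i^s\alpha_j^t,\qquad\text{where $(s,t)$ is one of } (m,z),\ (x,y),\ (0,x),\ (0,y),\ (0,m).
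\]
For each solution, choose a shortest subsum equal to $1$. It is non-empty and has no vanishing subsum. After passing to a subsequence, it is the same subsum for all solutions. By the unit theorem with $\Gamma=\langle\alpha_1,\dots,\alpha_k\rangle$, its monomials take only finitely many values. On a further subsequence, therefore, one fixed monomial $\alpha_i^s\alpha_j^t$ is constant.

Take an automorphism of $K$ which sends $\alpha_j$ to $\alpha$, and let $\alpha_h$ be the image of $\alpha_i$. Then
\begin{equation}\label{eq:const}
|\alpha_h^s\alpha^t|=|\alpha\alpha_h|^s\,|\alpha|^{t-s}
\end{equation}
is constant too. The Pisot property and the integrality of the norm give
\begin{equation}\label{eq:norm}
|\alpha\alpha_h|\ge|\alpha_1\cdots\alpha_k|\ge1,
\end{equation}
where the first inequality is strict unless $k=h=2$. Both factors on the right of \eqref{eq:const} are thus at least $1$, so both are bounded. In particular $t-s$ is bounded. Since $x$, $y$, $m$ and $z-m>z-y$ all tend to infinity, we must have $(s,t)=(x,y)$. Then $s\to\infty$, which forces equality throughout \eqref{eq:norm}.

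We have reached a contradiction unless $k=2$, $\alpha\alpha_2=\pm1$ and $y-x$ is constant. In particular, Theorem \ref{th:finite} is proved for all $k\ge3$ and for all non-units $\alpha$.

\section{Linear recurrences with a quadratic unit as root}
\label{sec:quadratic}

In the remaining case $\zeta_n=f_2\alpha_2^n=\pm f_2\alpha^{-n}$, and $d=y-x\ge1$ is constant. Hence $u\zeta_y$, $v\zeta_x$ and $f_1\alpha^m\zeta_z$ are bounded. Since $f_1\alpha^mw=uv$, we obtain
\[
F_xF_y=uv+O(1),\qquad F_mF_z=uv+w\zeta_m+O(1).
\]
Equation \eqref{eq:unit} becomes $w\zeta_m+u+v=a^2+O(1)$. We saw in Section \ref{sec:square} that $a\to\infty$ and $a/b\to0$. Dividing by $u$, we find that
\[
\pm f_2\alpha^{z-x-m}+1+\alpha^d=\frac{a^2+O(1)}{u}\sim\frac ab
\]
is non-zero and tends to $0$. So the numbers $\pm f_2\alpha^{z-x-m}$ accumulate at $-(1+\alpha^d)\ne0$. This contradicts Lemma \ref{le:discrete} and completes the proof of Theorem \ref{th:finite}.\hfill$\square$

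\end{document}
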